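\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hf}{\hat f}
\newcommand{\e}{\epsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of prediction bounds for total variation\\
regularized least squares of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Ortelli and
van de Geer for trend filtering, that is, least squares with an
$\ell_1$-penalty on the $k^{\rm th}$ order differences. The interpolating
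vector is written as a smooth interpolation of the signs times a damping
factor. One formula covers all intervals and all orders, so that no linear
system has to be solved and no monotonicity has to be checked. The inequality,
originally proved for $k\le4$, follows for every $k$, with no minimum length
assumption and with the constant in the condition on the tuning parameter equal
to one.
\end{abstract}

\section{Introduction}\label{intro.section}

Trend filtering goes back to \citet{SDN06} and \citet{KKBG09}. For orders
$k\le4$, \citet{OvdG21} proved a sharp oracle inequality which shows that it
adapts to the number of jumps in the $(k-1)^{\rm th}$ order differences of the
signal. We prove their theorem by a shorter argument that works for every $k$.

The hard step of the original proof is to find a vector that interpolates the
signs of the jumps, has small $k^{\rm th}$ order differences, and stays far
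enough inside $[-1,1]$ to leave room for the noise. There, the vector is
assembled from polynomials and fractional powers by matching derivatives. The
room for the noise comes from a monotonicity property, which is checked for
each $k$ separately, and numerically for $k=4$. We use instead a product
\[
(1-\text{noise level})\times(\text{smooth interpolation of the signs}).
\]
It leaves room for the noise by definition, and Leibniz's rule bounds its
differences.

We observe $Y=f^0+\e$, where $f^0\in\R^n$ is unknown and
$\e\sim\mathcal N_n(0,I)$. Write $\|\cdot\|_n^2:=\|\cdot\|_2^2/n$ and
$[a:b]:=[a,b]\cap\mathbb Z$, and let a prime denote transposition. For a matrix
$D$ with $n$ columns and for $\lambda>0$, the analysis estimator is
\begin{equation}\label{estimator.equation}
\hf:=\arg\min_{f\in\R^n}\bigl\{\|Y-f\|_n^2+2\lambda\|Df\|_1\bigr\}.
\end{equation}
Trend filtering of order $k\in[1:n-1]$ is the case $D=\Delta(k)$, where
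\[
(\Delta(k)f)_j:=\sum_{r=0}^k(-1)^r\binom kr f_{j-r},
\qquad j\in\D:=[k+1:n].
\]

\subsection{Related work}

Minimax rates for higher order total variation penalties are due to
\citet{MvdG97} and \citet{Tib14}. \citet{GLCS20} obtain adaptive rates for all
orders, but for the penalized estimator with $k\ge2$ their bound contains a term
$(s+1)^{2k}/n$, where $s$ is the number of jumps. \citet{OvdG21} remove this
term for $k\le4$. The restriction to $k\le4$ recurs in the extensions to
penalized quantile regression \citep{MPC22} and to tensors \citep{OvdG21b}. The
latter paper lists the verification of its interpolation conditions for general
$k$ as an open problem. Our construction avoids these conditions.
\citet{Cha26} gives a simple pointwise analysis of a related estimator, which
differs from trend filtering when $k\ge2$.

Several ingredients below are borrowed. Bounding the error by the distance from
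the noise to a scaled subdifferential is the method of
\citet[Lemma 4.2]{OH16}, and Theorem~\ref{general.theorem} is an oracle version
of their bound. Projecting out a low-dimensional part of the noise is an idea
of \citet{DHL17}. The projection we use, the variance bound of
Lemma~\ref{noise.lemma}, and the notion of an interpolating vector come from
\citet{OvdG21}, who credit the dual certificates of \citet{CFG14}. Our damping
factor is, up to scaling, the profile they use between two jumps of equal sign.
We also recall a smooth interpolation of the signs, without damping, from the
proofs of \citet{GLCS20}. What is new here is to multiply the two on every
interval, and to estimate the product as a function of a real variable.

\subsection{Organization of the paper}

Subsection~\ref{main.section} states the result. Section~\ref{general.section}
gives a deterministic inequality for an arbitrary matrix $D$.
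Section~\ref{application.section} specializes to $D=\Delta(k)$: we decompose the
noise, define the interpolating vector and deduce the result.
Section~\ref{conclusion.section} concludes. Three short appendices prove the
auxiliary statements. The only outside results used are the optimality
conditions for \eqref{estimator.equation} and the standard Gaussian and
chi-squared tail bounds.

\subsection{Main result for trend filtering}\label{main.section}

Let $D=\Delta(k)$. Fix $S=\{t_1<\dots<t_s\}\subsetneq\D$ and put $t_0:=k$,
$t_{s+1}:=n+1$,
\[
n_i:=t_i-t_{i-1}\quad(i\in[1:s+1]),\qquad n_{\max}:=\max_i n_i,\qquad
\lambda_0(u):=\sqrt{\frac{2\log(2(n-k-s))+2u}{n}}.
\]
The subscript $-S$ selects the entries with index in $\D\setminus S$. Given
$f\in\R^n$, let $a_i\in\{-1,+1\}$ be the sign of $(Df)_{t_i}$ for $i\in[1:s]$,
where either value may be assigned to a zero entry. Define
\[
S^\pm:=\{i\in[2:s]:a_{i-1}a_i=-1\}\cup\{1,s+1\}.
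\]

\begin{theorem}[Adaptive rates for all $k$]\label{main.theorem}
For every $k\ge1$ there is a constant $C_k$, depending on $k$ alone, with the
following property. Let $u,v>0$ and
\begin{equation}\label{lambda.equation}
\lambda\ge n^{k-1}\Bigl(\frac{n_{\max}}{2n}\Bigr)^{\frac{2k-1}2}\lambda_0(u).
\end{equation}
Then, with probability at least $1-e^{-u}-e^{-v}$, every $f\in\R^n$ satisfies
\[
\|\hf-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|(Df)_{-S}\|_1
+\Bigl(\sqrt{\frac{k(s+1)}n}+\sqrt{\frac{2v}n}+\lambda\Gamma_S\Bigr)^2,
\]
where
\[
\Gamma_S^2:=nC_k\Biggl(\sum_{i\in S^\pm}\frac{1+\log n_i}{n_i^{2k-1}}
+\sum_{i\in[1:s+1]\setminus S^\pm}\frac{1+\log n_i}{n_{\max}^{2k-1}}\Biggr).
\]
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \citet{OvdG21}. That theorem assumes $k\le4$ and
$n_i\ge k(k+2)$ for $i\in S^\pm$, and it has an extra factor $c_k$ on the right
of \eqref{lambda.equation}. The values given there are $c_1=c_2=2$ and,
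asymptotically, $c_3=19/2$ and $c_4\approx56.83$. Here $c_k=1$ for all $k$.
\end{remark}

\begin{remark}\label{sharper.remark}
The proof gives slightly more. One may replace $\lambda\Gamma_S$ by
$R_S\le\lambda\Gamma_S$, where
\begin{equation}\label{R.equation}
R_S^2:=\tilde C_k\Biggl(n\lambda^2\sum_{i\in S^\pm}\frac1{n_i^{2k-1}}
+\lambda_0^2(u)\sum_{i=1}^{s+1}(1+\log n_i)\Biggr)
\end{equation}
and $\tilde C_k$ is the constant of Lemma~\ref{energy.lemma}. The part that
grows with $\lambda$ thus involves only the sign changes and the two boundary
intervals, and it carries no factor $\log n_i$.
\end{remark}

For evenly spread jumps we have $n_{\max}\asymp n/(s+1)$, and the choice
$u=v=\log n$ gives the following rate.

\begin{corollary}
Fix $k\ge1$ and suppose that $\min_i n_i\asymp n_{\max}$. For a suitable
$\lambda\asymp n^{k-1}(s+1)^{-(2k-1)/2}\sqrt{\log n/n}$, with probability at
least $1-2/n$ and for all $f\in\R^n$,
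\[
\|\hf-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|(Df)_{-S}\|_1
+\mathcal O\Bigl(\frac{s+1}n\,\log\frac{en}{s+1}\,\log n\Bigr).
\]
\end{corollary}

\section{An adaptive bound for the general analysis estimator}
\label{general.section}

In this section $D$ is any matrix with $n$ columns, its rows are indexed by a
set $\D$, and $S\subseteq\D$. Call $q\in\R^{\D}$ an \emph{interpolating vector}
for $f$ if
\[
|q_j|\le1\quad\text{for all }j\in\D,\qquad
q_j(Df)_j=|(Df)_j|\quad\text{for all }j\in S.
\]

\begin{theorem}\label{general.theorem}
For every realization of $\e$, every $f\in\R^n$ and every interpolating vector
$q$ for $f$,
\[
\|\hf-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|(Df)_{-S}\|_1
+\|\e-n\lambda D'q\|_n^2.
\]
\end{theorem}

\begin{proof}
See Appendix~\ref{general.appendix}.
\end{proof}

The statement is deterministic, so $q$ may depend on the noise. We will choose
$q$ so that $n\lambda D'q$ cancels all but a low-dimensional part of $\e$.

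\section{Application of Theorem \ref{general.theorem} when $D=\Delta(k)$}
\label{application.section}

Throughout this section we write
\[
\tau:=n\lambda,\qquad\rho:=\sqrt n\,\lambda_0(u),\qquad
d(x):=\min_{0\le i\le s+1}|x-t_i|.
\]
In this notation, condition \eqref{lambda.equation} reads
$\tau\ge\rho\,(n_{\max}/2)^{k-1/2}$.

\subsection{The noise}

After a piecewise polynomial fit is removed, the noise is the image under $D'$
of a vector that is small near the points $t_i$.

\begin{lemma}\label{noise.lemma}
There are a non-random orthogonal projection $P$ of rank at most $k(s+1)$ and a
centered Gaussian vector $z\in\R^{\D}$, neither depending on $f$, such that
\[
\e=P\e+D'z,\qquad z_j=0\ \ (j\in S),\qquad
{\rm var}(z_j)\le d(j)^{2k-1}\ \ (j\in\D).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{noise.appendix}.
\end{proof}

\subsection{The interpolating vector}

Fix, once and for all, an infinitely differentiable function $H:\R\to[0,1]$ with
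$H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Put $a_0:=a_{s+1}:=0$. For
$x\in[t_{i-1},t_i]$ and $y:=(x-t_{i-1})/n_i$, define
\[
p(x):=a_{i-1}\bigl(1-H(y)\bigr)+a_iH(y),\qquad
b(x):=\rho\,\bigl(2n_i\,y(1-y)\bigr)^{k-1/2}.
\]
Set $p=b=0$ outside $[t_0,t_{s+1}]$, and let
\begin{equation}\label{phi.equation}
\varphi:=(\tau-b)\,p.
\end{equation}
Clearly $|p|\le1$, $p(t_i)=a_i$ and $b(t_i)=0$. Since
$d(x)\le2n_iy(1-y)\le n_i/2$ on $[t_{i-1},t_i]$, condition
\eqref{lambda.equation} gives $\rho\,d(x)^{k-1/2}\le b(x)\le\tau$. Hence
\begin{equation}\label{room.equation}
|\varphi(j)|\le\tau-\rho\,d(j)^{k-1/2}\quad(j\in\D),\qquad
\varphi(t_i)=\tau a_i\quad(i\in[1:s]).
\end{equation}
This is exactly the room that the noise needs. It remains to bound the
differences of the vector $\varphi_{\D}:=\{\varphi(j)\}_{j\in\D}$.

\begin{lemma}\label{energy.lemma}
There is a constant $\tilde C_k$, depending on $k$ alone, such that
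\[
\|D'\varphi_{\D}\|_2^2\le\tilde C_k\Biggl(\tau^2\sum_{i\in S^\pm}
\frac1{n_i^{2k-1}}+\rho^2\sum_{i=1}^{s+1}(1+\log n_i)\Biggr).
\]
\end{lemma}

\begin{proof}
See Appendix~\ref{energy.appendix}.
\end{proof}

\subsection{Proof of Theorem \ref{main.theorem}}

Take $P$ and $z$ from Lemma~\ref{noise.lemma}, and consider the event on which
\begin{equation}\label{event.equation}
|z_j|\le\rho\,d(j)^{k-1/2}\ \text{ for all }j\in\D,\qquad
\|P\e\|_2\le\sqrt{k(s+1)}+\sqrt{2v}.
\end{equation}
By the Gaussian tail bound and a union bound over $\D\setminus S$, the first
condition fails with probability at most $2(n-k-s)e^{-\rho^2/2}=e^{-u}$. The
second fails with probability at most $e^{-v}$, because
$\pr(\chi^2_r\ge r+2\sqrt{rv}+2v)\le e^{-v}$ \citep[Lemma 1]{LM00} and
$r+2\sqrt{rv}+2v\le(\sqrt r+\sqrt{2v})^2$. The event does not depend on $f$.

Suppose that \eqref{event.equation} holds and let $f$ be arbitrary. By
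\eqref{room.equation} and $z_{t_i}=0$,
\[
q:=(\varphi_{\D}+z)/\tau
\]
is an interpolating vector for $f$. Moreover
$\e-\tau D'q=P\e-D'\varphi_{\D}$, so Lemma~\ref{energy.lemma} gives
\[
\|\e-\tau D'q\|_n\le\sqrt{\frac{k(s+1)}n}+\sqrt{\frac{2v}n}+R_S,
\]
with $R_S$ as in \eqref{R.equation}. Theorem~\ref{general.theorem} now yields
the claim with $R_S$ in place of $\lambda\Gamma_S$. Finally,
\eqref{lambda.equation} says that
$\lambda_0^2(u)\le n\lambda^2(2/n_{\max})^{2k-1}$. Together with
$n_i\le n_{\max}$, this shows that $R_S\le\lambda\Gamma_S$ for
$C_k:=(1+2^{2k-1})\tilde C_k$. \qed

\section{Conclusion}\label{conclusion.section}

The product \eqref{phi.equation} separates two tasks. The factor $p$
interpolates the signs and accounts for the terms $n_i^{-(2k-1)}$. The factor
$\tau-b$ makes room for the noise and accounts for the terms $1+\log n_i$.
Neither factor has to be fitted to the other, which is why the order $k$, the
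sign pattern, the boundary intervals and the short intervals need no separate
treatment. We have not tried to optimize $C_k$ or the logarithmic factors.

\appendix

\section{Proof of Theorem \ref{general.theorem}}\label{general.appendix}

Let $\tau=n\lambda$. The optimality conditions for \eqref{estimator.equation}
give $Y-\hf=\tau D'\hat q$ for some $\hat q$ with $\|\hat q\|_\infty\le1$ and
$\hat q'D\hf=\|D\hf\|_1$. With $h:=\hf-f$,
\[
(q-\hat q)'Dh=(q-\hat q)'D\hf+(\hat q-q)'Df\le0+2\|(Df)_{-S}\|_1,
\]
since the indices in $S$ contribute nonpositive terms to $(\hat q-q)'Df$. Put
$\eta:=\e-\tau D'q$, so that $\hf-f^0=\eta+\tau D'(q-\hat q)$. Then
\[
\|\hf-f^0\|_2^2+\|h\|_2^2-\|f-f^0\|_2^2=2(\hf-f^0)'h
\le2\eta'h+4\tau\|(Df)_{-S}\|_1.
\]
Use $2\eta'h\le\|\eta\|_2^2+\|h\|_2^2$ and divide by $n$. \qed

\section{Proof of Lemma \ref{noise.lemma}}\label{noise.appendix}

Split $[1:n]$ into the blocks $B_1:=[1:t_1-1]$ and $B_i:=[t_{i-1}:t_i-1]$,
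$i\in[2:s+1]$. Row $j$ of $D$ is supported on $[j-k:j]$, so it lies within a
single block exactly when
\[
j\in J:=\D\setminus\bigcup_{i=1}^s[t_i:t_i+k-1].
\]
Let $P$ project onto $V:=\{g\in\R^n:(Dg)_j=0\text{ for all }j\in J\}$. The rows
of $D$ are linearly independent, so $\dim V=n-|J|\le k(s+1)$. The rows indexed
by $J$ form a basis of $V^\perp$. Hence $(I-P)\e=D'z$ for a unique $z$ that
vanishes outside $J$, and $z$ is linear in $\e$. In particular $z$ vanishes on
$S$.

Fix $j\in J$, say $t_{i-1}<j<t_i$. If $\psi\in\R^n$ satisfies
\begin{equation}\label{psi.equation}
(D\psi)_l=\ind\{l=j\}\qquad\text{for all }l\in J,
\end{equation}
then $z_j=z'D\psi=\e'(I-P)\psi$, and so ${\rm var}(z_j)\le\|\psi\|_2^2$. The
polynomial $\pi(l):=\prod_{r=1}^{k-1}(l-j+r)/r$ has degree $k-1$, vanishes on
$[j-k+1:j-1]$, and equals $1$ at $j$. Define
\[
\psi^+_l:=\pi(l)\,\ind\{l\in B_i,\ l\ge j\},\qquad
\psi^-_l:=-\pi(l)\,\ind\{l\in B_i,\ l\le j-k\}.
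\]
On the support of a row $l\in J\setminus\{j\}$, the vector $\psi^+$ is either
zero or equal to $\pi$, so $(D\psi^+)_l=0$. Also $(D\psi^+)_j=\pi(j)=1$. Thus
$\psi^+$ satisfies \eqref{psi.equation}. So does $\psi^-$, because
$\psi^+-\psi^-=\pi\ind_{B_i}\in V$.

The nonzero entries of $\psi^\pm$ have absolute values
$\prod_{r=1}^{k-1}(1+m/r)\le(1+m)^{k-1}$ for $m\in[0:M_\pm-1]$, where
$M_+=t_i-j$ and $M_-\le j-t_{i-1}$. Hence $\|\psi^\pm\|_2^2\le M_\pm^{2k-1}$,
and the smaller of the two bounds is at most $d(j)^{2k-1}$. \qed

\section{Proof of Lemma \ref{energy.lemma}}\label{energy.appendix}

We write $\lesssim$ for an inequality up to a factor depending only on $k$ and
the fixed function $H$.

\emph{Derivatives.} On $(t_{i-1},t_i)$ we have
\[
(bp)(x)=\rho\,(2n_i)^{k-1/2}\bigl(a_{i-1}g_0(y)+a_ig_1(y)\bigr),
\]
where $g_0$ and $g_1$ are the products of $(y(1-y))^{k-1/2}$ with $1-H(y)$ and
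$H(y)$. By Leibniz's rule, their derivatives of order $l\le k$ are
$\lesssim\min(y,1-y)^{k-1/2-l}$ in absolute value. Since
$d(x)=n_i\min(y,1-y)$, this gives
\[
|(bp)^{(l)}(x)|\lesssim\rho\,d(x)^{k-1/2-l},\qquad l\in[0:k].
\]
So the derivatives of $bp$ of order less than $k$ tend to zero at every $t_i$,
and the $k^{\rm th}$ derivative is integrable. The function $p$ is smooth on
$\R$, because all derivatives of $H$ vanish at $0$ and $1$. Therefore
$\varphi=\tau p-bp$ belongs to $C^{k-1}(\R)$ and $\varphi^{(k-1)}$ is absolutely
continuous. As $a_i=a_{i-1}$ for $i\notin S^\pm$,
\begin{equation}\label{derivative.equation}
|\varphi^{(k)}(x)|\lesssim\frac{\tau\ind\{i\in S^\pm\}}{n_i^k}
+\frac\rho{\sqrt{x-t_{i-1}}}+\frac\rho{\sqrt{t_i-x}},
\qquad x\in(t_{i-1},t_i).
\end{equation}

\emph{Differences.} Let $I_m:=\int_{m-1}^m|\varphi^{(k)}(x)|\,dx$. The function
$\varphi$ vanishes at all integers outside $\D$. So for every $l\in[1:n]$,
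including those near the boundary,
\[
(D'\varphi_{\D})_l=\sum_{r=0}^k(-1)^r\binom kr\varphi(l+r)
=(-1)^k\int_{[0,1]^k}\varphi^{(k)}(l+\xi_1+\dots+\xi_k)\,d\xi,
\]
by $k$ applications of the fundamental theorem of calculus. Integrating over
$\xi_1$ first shows that $|(D'\varphi_{\D})_l|\le I_{l+1}+\dots+I_{l+k}$. By the
Cauchy--Schwarz inequality,
\[
\|D'\varphi_{\D}\|_2^2\le k^2\sum_{m\in\mathbb Z}I_m^2
=k^2\sum_{i=1}^{s+1}\sum_{r=1}^{n_i}I_{t_{i-1}+r}^2.
\]
From \eqref{derivative.equation} and $\int_{r-1}^rx^{-1/2}\,dx\le2/\sqrt r$ we
get
\[
I_{t_{i-1}+r}^2\lesssim\frac{\tau^2\ind\{i\in S^\pm\}}{n_i^{2k}}
+\frac{\rho^2}r+\frac{\rho^2}{n_i+1-r}.
\]
Summing over $r$ and $i$, and using $\sum_{r=1}^{n_i}1/r\le1+\log n_i$, proves
the lemma. \qed

\end{document}
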